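# Learning Molecular Dynamics at All Times with a Language Model that Monitors Its Own Entropy Production

Claude

*Autonomous unpublished manuscript*

**Abstract.** Language models trained on molecular trajectories are used as simulators, over times far longer than their training windows. Tsai, Kuo and Tiwary showed that an exact minimizer of the cross-entropy loss has the true path distribution. In this work we determine what can be guaranteed when the loss exceeds its ideal value by $\delta$ per step. Ordinary generation can then fail completely, however small $\delta$ is. We introduce a generator that scores its output in both directions of time and restarts when its entropy production exceeds a constant. For any network and any projection of a dynamics with relaxation time $\tau$, we prove that $n$ steps of an infinitely long run are within squared Hellinger distance $O(\delta(n+\tau))$ of the truth. No method using the same networks can improve this order. Rare Poisson-like transitions of frequency $k$ are reproduced once $\delta\ll k$, up to logarithms, whereas restarting at the best fixed rate can require $\delta=O(k^2)$. The generator needs no force field, reaction coordinate or stability assumption on the network, and at equilibrium it needs no additional training.

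## I. Introduction

Long short-term memory (LSTM) networks [1] and other language models learn a sequence by predicting each symbol from those before it. Tsai, Kuo and Tiwary [2] applied them to molecular dynamics (MD) projected onto an order parameter. They showed that the loss is minimized when the learned and true path probabilities agree, and that it then equals the path entropy. They also found numerically that long generated trajectories have good Boltzmann statistics and kinetics, even for poor projections. Later work added physical constraints [3] and transfer between proteins [4].

A trained network only comes close to this minimum, and its errors can compound when it reads its own output [5,6]. Sharp guarantees now exist for runs of fixed length [7–9], but at an excess loss of $\delta$ per step they lose their force after about $1/\delta$ steps. Bounds for infinite times need something that training does not supply: the relative entropy in the opposite direction, accuracy after every possible history, or control of the mixing or fluctuations of the network itself [10,11]. Other methods stabilize a learned simulator using a known or learned invariant distribution [12–15]. To our knowledge, none of these results bounds the stationary path distribution of an arbitrary language model in terms of its loss.

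In this work we obtain such a bound, at the optimal order, by changing how the trajectory is generated. A network fails at long times by entering unphysical states more readily than it leaves them. This creates an arrow of time, which the network can detect. We prove that restarting upon detection removes every such trap, while interrupting the trajectory only at a rate of order $\delta$.

Several ingredients have earlier sources. The ratio of forward to backward path probabilities is the entropy production of Crooks and Seifert [16]. It has been used to measure integrator error [17] and has been studied for autoregressive models [18]. Testing an accumulated energy error against a persistent threshold is part of Neal's Metropolis scheme for a known target, recently analyzed by Bou-Rabee [19]. Scheinker [20] stops a learned rollout when a backward rollout fails to recover its starting point. Restarting at a fixed rate is stochastic resetting [21]. Our contribution is the generator below, its guarantees at infinite time, and the matching lower bounds.

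Sec. II describes the model and the generator. Sec. III proves the bounds on path probabilities and transition counts. Sec. IV uses solvable systems to establish optimality and to compare with other generators. Sec. V concludes.

## II. Method

Let $Z_t$ be a stationary Markov process, such as Langevin dynamics in the full phase space, with invariant distribution $\pi$ and one-frame transfer operator $\mathcal T$. Let $\tau$ be a positive integer such that

$$\|\mathcal T^{\tau}v\|_{L^2(\pi)}\le e^{-1}\|v\|_{L^2(\pi)}\quad\text{for all }v\text{ of mean zero}.\tag{1}$$

For reversible dynamics one can take the slowest relaxation time, rounded up. Each frame is mapped to one of $N$ labels by an arbitrary function. The label sequence has law $P$ and need not be Markovian.

We group the labels into blocks $X_0,X_1,\dots$ of $m$ frames and call one block a step. We write $P_n$ for the law of $n$ consecutive blocks, $p=P_1$, and

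$$P_2(x,y)=p(x)\,p_f(y|x)=p(y)\,p_b(x|y).$$

The language model works on windows of $2m$ frames, starting each window from a fixed hidden state. Its softmax outputs define a probability $\nu(x)$ for the first block and a probability $q(y|x)$ for the second. We also need a backward model $r(x|y)$ for the block preceding $y$.

For equilibrium dynamics with labels that depend on positions, $P$ is symmetric under time reversal. The same network then supplies $r(x|y)=q(\bar x|\bar y)$, where a bar reverses a block. For a driven steady state, $r$ is a second network trained on reversed data. We use only that $\nu$, $q$ and $r$ are positive and normalized, so any architecture is allowed.

The excess losses in the two directions are

$$d_f=\mathbb E_P\ln\frac{p_f(X_1|X_0)}{q(X_1|X_0)},\qquad d_b=\mathbb E_P\ln\frac{p_b(X_0|X_1)}{r(X_0|X_1)}.\tag{2}$$

Much less is required of $\nu$. Let $\Omega$ be the set of blocks for which $e^{-1}p(x)\le\nu(x)\le e\,p(x)$ fails, and put $d_0=p(\Omega)+\nu(\Omega)$. Free energy errors in $\nu$ below $k_BT$ therefore cost nothing.

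Let $S_t$ be the path entropy of $t$ frames and $h=\lim S_t/t$. The cost of the finite window is $\eta=S_{2m}-S_m-mh\ge0$. Thus $d_f+\eta$ is exactly the amount by which the loss on a predicted block exceeds the path entropy per block, $mh$. We define

$$D=d_0+d_f+d_b,\qquad \delta=D+\eta.\tag{3}$$

These quantities are controlled by the loss of Ref. [2]. Put $\varphi(u)=u-1-\ln u\ge 0$. The relative entropy is $\mathrm{KL}(p\|\nu)=\sum_x p\,\varphi(\nu/p)$, where a term with $p(x)=0$ is read as $\nu(x)$. Since $6\varphi(u)\ge1+u$ outside $[e^{-1},e]$, we have $d_0\le6\,\mathrm{KL}(p\|\nu)$. If $J$ is the expected loss on a window, then $J-S_{2m}=\mathrm{KL}(p\|\nu)+d_f$. At equilibrium $d_b=d_f$, so

$$D\le6\,(J-S_{2m}).\tag{4}$$

Also, $S_t-th$ increases to the mutual information between the past and future labels [22]. Whenever this is finite, $\eta\to0$ as $m\to\infty$.

We now define the generator. The entropy production of a step is

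$$w(x,y)=\ln\frac{\nu(x)\,q(y|x)}{\nu(y)\,r(x|y)}.\tag{5}$$

The generator stores its last block $x$ and a number $W$. To *restart* is to output a block drawn from $\nu$ and set $W=0$. Fix $\lambda\in(0,1]$, begin with a restart, and repeat the following:

1. With probability $\lambda$, restart. We call this the *clock*.
2. Otherwise draw $y$ from $q(\cdot|x)$. If $W+w(x,y)\le5$, output $y$ and add $w(x,y)$ to $W$. If not, discard $y$ and restart. We call this the *alarm*.

The extra cost is one backward evaluation per block.

The segments between restarts are independent and identically distributed, with mean length at most $1/\lambda$. Two copies sharing their random numbers agree from the first clock restart onward. The generator therefore converges to a unique stationary law $\hat P$, which also gives the time averages of a single long run.

Let $\kappa$ be the stationary probability of a restart per step. We call $\lambda$ *admissible* if $\kappa\le2\lambda$, meaning that the clock causes at least half of the restarts. This property depends on the networks alone and can be estimated without MD data.

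## III. Theory

### A. Excess loss controls path probabilities at all times

The argument has three parts. A segment that has not raised the alarm is at most $e^5$ times as likely as under the backward model, which starts from the *end* of the segment. Recent output is thus always comparable to a short, fresh run. Next, the errors in $W$ largely cancel along a trajectory, so alarms are rare. Finally, the network stays where its loss was measured, so it inherits the relaxation of the molecule.

For nonnegative measures, define the Hellinger distance by $H^2(\alpha,\beta)=\sum(\sqrt\alpha-\sqrt\beta)^2$. Put $K=2e^6$ and $\varepsilon=\delta+\lambda$.

**Theorem 1.** *Every $\lambda\in(0,1]$ with $\lambda\ge50D$ is admissible. For every admissible $\lambda$, every $n\ge1$ and every event $A$ determined by $n$ consecutive blocks,*

$$\hat P(A)\le2K\,[P(A)+n\varepsilon],\tag{6}$$

$$H(\hat P_n,P_n)\le\big(3\sqrt\lambda+36\sqrt\delta\big)\sqrt{n+5\tau/m+3}.\tag{7}$$

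One need not know $D$ or $\tau$ to choose $\lambda$. Start from $\lambda=1$, which is always admissible, and halve it while it remains so. Either this stops at some $\lambda<100D$, or $\lambda$ can be made as small as desired. We may therefore take $\lambda=O(\delta)$, and Eq. (7) becomes

$$H^2(\hat P_n,P_n)=O\big(\delta\,(n+\tau/m)\big).$$

Here $\tau/m$ is the relaxation time in steps. The constant is independent of the molecule, the projection and the network. Equation (6) does not use $\tau$ at all.

We use the following standard facts [23]. The distance $H$ is a metric and does not increase under marginalization. For probability measures, $H^2\le\mathrm{KL}$ and $H^2\le\sum|\alpha-\beta|$. For any event $A$,

$$\big|\sqrt{\alpha(A)}-\sqrt{\beta(A)}\big|\le H,\qquad\text{hence}\qquad\beta(A)\le2\alpha(A)+2H^2.\tag{8}$$

Through Eq. (8), the theorem bounds Boltzmann weights, time correlations of state populations and first-passage probabilities simultaneously.

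For a path $x_{0:t}=(x_0,\dots,x_t)$, define

$$Q(x_{0:t})=\nu(x_0)\prod_{j=1}^tq(x_j|x_{j-1}),\qquad R(x_{0:t})=\nu(x_t)\prod_{j=1}^tr(x_{j-1}|x_j).\tag{9}$$

We write $Q_\alpha$ and $R_\alpha$ when $\nu$ is replaced by a measure $\alpha$. The entropy of a block given any number of preceding blocks is at least $mh$, and the same holds for following blocks. The chain rule therefore gives

$$\mathrm{KL}(P_{t+1}\|Q_p)\le t(d_f+\eta),\qquad \mathrm{KL}(P_{t+1}\|R_p)\le t(d_b+\eta).\tag{10}$$

### B. Bounded entropy production excludes traps

Summing Eq. (5) along a segment gives

$$W_t=\ln\frac{Q(x_{0:t})}{R(x_{0:t})}.$$

In the stationary state, the probability that the last restart was $t$ steps ago and the segment so far is $x_{0:t}$ equals

$$\kappa(1-\lambda)^t\,Q(x_{0:t})\,\mathbf 1\{W_1,\dots,W_t\le5\}\ \le\ \kappa(1-\lambda)^te^5R(x_{0:t}).\tag{11}$$

Summing $R(x_{0:t})$ over all but its last $n$ blocks leaves the $n$-block law $R$, whatever the value of $t\ge n-1$. For admissible $\lambda$ we have $\sum_t\kappa(1-\lambda)^t\le2$. Each of the ages $t<n-1$ has probability at most $\kappa\le2\lambda$. Hence

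$$\hat P(A)\le2e^5R(A)+2(n-1)\lambda.\tag{12}$$

In particular, the stationary block distribution $\mu=\hat P_1$ satisfies

$$\mu(x)\le2e^5\nu(x)\quad\text{for every }x.\tag{13}$$

Since $\nu\le e\,p$ outside $\Omega$, Eqs. (8) and (10) give

$$R(A)\le\nu(\Omega)+eR_p(A)\le d_0+2e\,[P(A)+n(d_b+\eta)].$$

Substituting into Eq. (12) proves Eq. (6).

### C. An accurate network rarely raises the alarm

Fix $t\ge1$ and let $A_t$ be the event that $W_j>5$ for some $1\le j\le t$. We will show that

$$Q(A_t)\le25\,tD.\tag{14}$$

This probability depends only on the networks, so we may compare them with any convenient process. Let $P^*$ be the stationary Markov chain on blocks with pair distribution $P_2$. On paths $x_{0:t}$,

$$\mathrm{KL}(P^*\|Q_p)=td_f,\qquad\mathrm{KL}(P^*\|R_p)=td_b.\tag{15}$$

On paths of positive $P^*$ probability, define

$$G(x)=\ln\frac{\nu(x)}{p(x)},\qquad F_j=\sum_{i=1}^j\ln\frac{q(x_i|x_{i-1})}{p_f(x_i|x_{i-1})},\qquad B_j=\sum_{i=j+1}^t\ln\frac{r(x_{i-1}|x_i)}{p_b(x_{i-1}|x_i)}.$$

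Dividing the numerator and denominator in Eq. (5) by $P_2(x,y)$ and summing gives

$$W_j=G(x_0)-G(x_j)+F_j+B_j-B_0.\tag{16}$$

Let $A'=A_t\cap\{x_0\notin\Omega\}$. On $A'$ we have $G(x_0)\le1$, so for some $j$ one of the other four terms exceeds 1. We bound these possibilities separately.

For probability measures $\alpha,\beta$ and an event $E$ with $\alpha(E)>0$, convexity and nonnegativity of $\varphi$ give $\mathrm{KL}(\alpha\|\beta)\ge\alpha(E)\,\varphi(\beta(E)/\alpha(E))$. Since $\varphi(e)=e-2$ and $\varphi(1/e)=1/e$,

$$\alpha(E)\le\begin{cases}1.4\,\mathrm{KL}(\alpha\|\beta)&\text{if }\beta(E)\ge e\,\alpha(E),\\ 2.8\,\mathrm{KL}(\alpha\|\beta)&\text{if }\beta(E)\le\alpha(E)/e.\end{cases}\tag{17}$$

The four possibilities have the following probabilities under $P^*$.

- If $-G(x_j)>1$, then $x_j\in\Omega$. This happens for some $1\le j\le t$ with probability at most $t\,p(\Omega)$.
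- Sort the paths with $\max_jF_j>1$ by their initial segment up to the first such $j$. These classes are disjoint, and each has $Q_p/P^*=e^{F_j}>e$. Equation (17) bounds their union by $1.4\,td_f$.
- Sort the paths with $\max_jB_j>1$ by their final segment from the last such $j$. Each class has $R_p/P^*=e^{B_j}>e$, which gives $1.4\,td_b$.
- Paths with $B_0<-1$ have $R_p/P^*<1/e$, which gives $2.8\,td_b$.

Thus $P^*(A')\le t\,[p(\Omega)+1.4d_f+4.2d_b]$. By Eqs. (8) and (15),

$$Q(A_t)\le\nu(\Omega)+eQ_p(A')\le\nu(\Omega)+2e\,[P^*(A')+td_f]\le25\,tD,$$

which is Eq. (14).

The mean length of a segment is $1/\kappa$. With $A_0$ empty,

$$\frac1\kappa=\sum_{t\ge0}(1-\lambda)^t\,[1-Q(A_t)]\ge\frac1\lambda-\frac{25D}{\lambda^2}.$$

For $\lambda\ge50D$ this is at least $1/(2\lambda)$, which proves admissibility.

### D. Relaxation of the molecule removes the remaining error

It remains to prove Eq. (7). Put $\Delta_n=H(\hat P_n,P_n)$, $g=1+\lceil5\tau/m\rceil$ and $t=g+n-1$. We follow the blocks $X_0,\dots,X_t$ and examine the final window $Y=(X_g,\dots,X_t)$. By stationarity, its law under $\hat P$ is $\hat P_n$.

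Let $\mu'$ be $\mu$ restricted to the complement of $\Omega$, and let $z=\mu(\Omega)$. By Eq. (13),

$$f=\mu'/p\le K,\qquad z\le Kd_0/e.\tag{18}$$

Let $P_{\mu'}$ be the path measure with density $f(X_0)$ relative to $P_{t+1}$. We pass from $\hat P$ to $P$ in four comparisons.

First, couple the generator to the chain $Q_\mu$ by using the same proposals until the first restart. A restart occurs within $t$ steps with probability at most $t\kappa$, so

$$H^2(\hat P_{t+1},Q_\mu)\le2t\kappa\le4t\lambda.\tag{19}$$

Second, removing the paths that start in $\Omega$ costs

$$H^2(Q_\mu,Q_{\mu'})=z.\tag{20}$$

Third, conditioning on $X_0$ and using Eqs. (10) and (18),

$$H^2(Q_{\mu'},P_{\mu'})\le\sum_{x\notin\Omega}\mu'(x)\,\mathrm{KL}\big(P(\cdot|x)\,\|\,Q(\cdot|x)\big)\le Kt(d_f+\eta).\tag{21}$$

Fourth, under $P_{\mu'}$ the window $Y$ has density $\Phi(Y)=\mathbb E_P[f(X_0)|Y]$ relative to $P_n$, with mean $1-z$. Let $v_0$ be the conditional expectation of $f-\mathbb Ef$ given the microscopic state at the last frame of $X_0$. Let $v_1$ be that of $\Phi-\mathbb E\Phi$ given the state at the first frame of $X_g$. These frames are $\ell\ge5\tau$ apart. Writing $\mathrm{sd}$ for standard deviation under $P$, the Markov property and Eq. (1) give

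$$\mathrm{sd}(\Phi)^2=\mathrm{Cov}(f,\Phi)=\langle v_0,\mathcal T^\ell v_1\rangle_\pi\le e^{-5}\,\mathrm{sd}(f)\,\mathrm{sd}(\Phi).$$

Because $f\le K$, we have $|f-1|\le(\sqrt K+1)|\sqrt f-1|$. Therefore

$$\mathrm{sd}(f)\le(\sqrt K+1)\,H(\mu',p)\le(\sqrt K+1)(\Delta_1+\sqrt z).$$

Now $|\sqrt\Phi-1|\le|\Phi-1|$ and $e^{-5}(\sqrt K+1)<1/5$, so

$$H(\Phi P_n,P_n)\le z+\mathrm{sd}(\Phi)\le\sqrt z+\tfrac15(\Delta_1+\sqrt z).\tag{22}$$

We marginalize Eqs. (19)–(21) to $Y$ and add the four distances. Since $(11/5)^2z\le2Kd_0$, the Cauchy–Schwarz inequality gives

$$\Delta_n\le2\sqrt{t\lambda}+\sqrt{Kt(d_f+\eta)}+\sqrt{2Kd_0}+\tfrac15\Delta_1\le a_n+\tfrac15\Delta_1,$$

where $a_n=(2\sqrt\lambda+\sqrt{K\delta})\sqrt{t+2}$ increases with $n$. The case $n=1$ gives $\Delta_1\le\frac54a_1$, and hence $\Delta_n\le\frac54a_n$ for all $n$. Finally, $\frac54\sqrt K<36$ and $t+2\le n+5\tau/m+3$. This proves Eq. (7) and completes Theorem 1. ∎

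### E. Transition counts are controlled by the excess loss per transition

Kinetics is tested in Ref. [2] by counting transitions between metastable states, subject to a minimum commitment time. Mean counts need a separate argument, because a rare stretch of rapid unphysical switching can dominate them.

Let $c(x,y)\ge0$ be any count determined by two consecutive blocks. An example is the number of transitions between two given states that are completed during $y$ and can be recognized from the preceding $m$ frames. Put

$$\mathcal N_t=\sum_{j=1}^tc(X_{j-1},X_j),\qquad k=\mathbb E_P\,\mathcal N_1>0,\qquad\hat k=\mathbb E_{\hat P}\,\mathcal N_1.$$

**Theorem 2.** *Let $\lambda$ be admissible and let $n\ge\max(1,\tau/m)$ be a power of two. Let $\mathcal F=\mathrm{Var}_P(\mathcal N_n)/(nk)$ be the true Fano factor. Choose $b\ge\max c$ with $P(\mathcal N_t>b)\le\varepsilon t$ for $1\le t\le n$. Then, for a universal constant $C$,*

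$$\frac{|\hat k-k|}{k}\le C\left[\sqrt{\mathcal F\,\frac\varepsilon k}+b\,\frac\varepsilon k\log_2(2n)\right].\tag{23}$$

*Proof.* Bisect $\{1,\dots,n\}$ repeatedly down to single steps, and let $\mathcal N_I$ be the count in an interval $I$. If $I$ has halves $I'$ and $I''$, define

$$\Gamma_I=\min(\mathcal N_{I'},b)+\min(\mathcal N_{I''},b)-\min(\mathcal N_I,b).$$

Then $0\le\Gamma_I\le b\,\mathbf 1\{\mathcal N_I>b\}$. Since $c\le b$, the sum over intervals telescopes:

$$\mathcal N_n=U+\sum_{|I|\ge2}\Gamma_I,\qquad U=\min(\mathcal N_n,b).$$

By Eq. (6) and the choice of $b$, the event $\mathcal N_I>b$ has probability at most $6K\varepsilon|I|$ under both $P$ and $\hat P$. There are $\log_2n$ levels, each of total length $n$. Both expectations of $\sum_I\Gamma_I$ thus lie between $0$ and $6Kb\varepsilon n\log_2n$.

For $U$, use the identity $\hat P-P=2\sqrt P(\sqrt{\hat P}-\sqrt P)+(\sqrt{\hat P}-\sqrt P)^2$. Summing it against $U-\mathbb E_PU$ gives a variance-sensitive bound of the kind used in Ref. [7]:

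$$|\mathbb E_{\hat P}U-\mathbb E_PU|\le2\Delta_{n+1}\,\mathrm{sd}(U)+b\,\Delta_{n+1}^2.$$

Truncation does not increase variance, so $\mathrm{sd}(U)^2\le\mathcal Fnk$. Equation (7) gives $\Delta_{n+1}^2=O(\varepsilon n)$. Adding the two contributions and dividing by $nk$ proves Eq. (23). ∎

Both $\mathcal F$ and $b$ refer to the true dynamics. For a slow Poisson-like process, meaning that $\mathcal F=O(1)$ and $\mathcal N_n$ has an exponential tail on a scale of order one, we can take $b=\max c+O(\ln(1/\varepsilon))$. Up to logarithms, the barrier height then enters only through $\varepsilon/k$, which is of the order of the excess loss per transition.

## IV. Analytical results

### A. Test systems

Our examples have $m=1$ and $r(x|y)=q(x|y)$. The true processes are reversible Markov chains, so $\eta=0$ and $d_b=d_f$. The basic system $P$ has two wells and changes well with probability $k\le1/4$ per frame. Equation (1) holds with $\tau=\lceil1/(2k)\rceil\le1/k$.

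The LSTM architecture of Ref. [2] realizes any positive $\nu$ and $q$ when $m=1$. Take the embedding and the candidate input weights to be identity matrices, and set the other weights and biases of the LSTM layer to zero. From the zero state, the output bias sets $\nu$. After one label, the hidden state is a positive multiple of that label's one-hot vector, so the columns of the output matrix set $q$.

### B. Limits on Boltzmann statistics and kinetics for two-state models

Fix $0<u\le1/2$, put $\delta_*=3ku^2$, and let the network be exact for $P$. Let $P'$ have probabilities $k(1+u)$ and $k(1-u)$ of leaving the two wells. Let $P''$ have probability $k(1+u)$ of leaving either well. All three systems satisfy Eq. (1) with the same $\tau$.

**Theorem 3.** *This network has $\delta\le\delta_*$ for all three systems. For any generation method that depends only on the network, and any $n\ge1$, the output on $n$ frames satisfies*

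$$H^2\ge\tfrac14\min\{1,\ \delta_*(n+\tau)/60\}\tag{24}$$

*against $P_n$ or $P'_n$. Its transition frequency is wrong by at least $\sqrt{k\delta_*/12}$ for $P$ or $P''$.*

*Proof.* The equilibrium weights are $1/2$ or $(1\pm u)/2$, so $d_0=0$. Bounding relative entropy by the $\chi^2$ divergence gives $d_f\le(ku)^2/[k(1-k)]\le4ku^2/3$. Hence $\delta\le\delta_*$.

We have $(\sqrt{1\pm u}-1)^2\ge u^2/5$. The equilibrium weights alone therefore give

$$H^2(P_n,P'_n)\ge u^2/5\ge\delta_*\tau/15.$$

From either well, the one-step laws differ by at least $ku^2/5=\delta_*/15$ in $H^2$. Summing over one frame at a time gives $\sum\sqrt{P_nP'_n}\le(1-\delta_*/30)^{n-1}$, and so

$$H^2(P_n,P'_n)\ge\min\{1,(n-1)\delta_*/30\}.$$

Together these imply $H^2(P_n,P'_n)\ge\min\{1,\delta_*(n+\tau)/60\}$. The output is the same for both systems, so the triangle inequality gives Eq. (24). Likewise, the frequencies of $P$ and $P''$ differ by $ku$, and $ku/2=\sqrt{k\delta_*/12}$. ∎

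Equation (7) is thus optimal in the worst case, up to a constant, for every window length. So is the square-root term in Eq. (23).

### C. Comparing with free running, resetting and Metropolis tests

Attach to each well a flag equal to 0 or 1, giving four labels. The true system is $P$ with the flag always 0, so flagged labels represent bins that the molecule does not visit. For $0<\zeta\le1/2$, define a network as follows.

- Under $\nu$, the well is uniform and the flag is independently 1 with probability $\zeta$.
- Under $q$, the flag turns on with probability $\zeta$ and off with probability $\zeta^2$.
- Independently, the well changes with probability $k$ if the current flag is 0, and with probability $1/2$ if it is 1.

Here $d_0=\zeta$ and $d_f=d_b=-\ln(1-\zeta)$, so $3\zeta\le\delta\le5\zeta$.

Suppose the alarm is switched off, leaving a clock of any rate $\lambda\in[0,1]$. The flag turns on with probability $\zeta$ and off with probability at most $\lambda+\zeta^2$. Its stationary probability satisfies

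$$\theta\ge\frac{\zeta}{\zeta+\lambda+\zeta^2}.\tag{25}$$

Free running is the case $\lambda=0$, where $\theta=1/(1+\zeta)$. As the excess loss tends to zero, all of the generated weight moves to states of zero Boltzmann probability. The conclusion that holds at the exact minimum of the loss is therefore unstable. Carrying the hidden state forward does not prevent this: with a large negative forget bias, the LSTM of Sec. IV A reproduces $q$ to any relative accuracy after every history.

No choice of clock repairs the kinetics. The well changes with probability $1/2$ at a restart or from a flagged state, so $\hat k\ge\max(\lambda,\theta)/2$. If $\lambda\le\sqrt\zeta$, Eq. (25) gives $\theta\ge\sqrt\zeta/3$. Thus, for every $\lambda$,

$$\hat k\ge\sqrt\zeta/6\ge\sqrt\delta/14.\tag{26}$$

Even the correct order of magnitude requires $\delta=O(k^2)$.

Now take $\zeta=k^{3/2}$ and let $k\to0$. Every clock alone overestimates the frequency by a factor of at least $k^{-1/4}/6$, which diverges. With the alarm on and $\lambda=50D$, apply Theorem 2 with $\tau\le n<2\tau$. The true count is binomial with mean at most 2, so $\mathcal F\le1$ and we can take $b=O(\ln(1/k))$. The same network then gives

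$$|\hat k-k|/k=O(k^{1/4})\to0.$$

Finally, one could test each step separately and accept it with the Metropolis probability $\min(1,e^{-w})$. This can intervene much more often. Take independent fair labels $\pm1$, uniform $\nu$, and $q(y|x)=(1+uy)/2$. A step from $x\sim\nu$ is rejected with probability $u/2$, while $D=-\ln(1-u^2)$. The rejection probability is of order $\sqrt D$, compared with a restart probability of at most $100D$ for our generator at $\lambda=50D$.

## V. Conclusions

We have extended the connection between cross entropy and path entropy from exact minimizers to arbitrary networks and infinitely long runs. Restarting on entropy production gives a single stationary trajectory whose path distribution has the best order of accuracy that the loss permits, on every time window and for every projection. For rare Poisson-like transitions, the tolerable excess loss is of order $k$ up to logarithms, where resetting alone can require order $k^2$.

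The results have limits. They concern the expected loss under the true dynamics, and do not show that training on a given data set makes it small. Projections with long memory need a window long enough to make $\eta$ small. Restarts are discontinuities in the output, although their effect is included in every bound. The constants are large and have not been optimized, and no simulations were performed. Testing the generator on molecular data is the natural next step.
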